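# Every message has two ends: a short proof of the public information bound for parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerenidis, Rosén and Urrutia proved that every oblivious zero-error protocol for the bitwise parity of $k$ strings of $n$ bits has public information cost at least $n(k-1)$. We prove this in two short steps: a double count with the chain rule, and a fooling-set argument. The proof needs neither a global order on the messages nor a fixed communication pattern. The same count gives the optimal form of their randomness bound. We also give a short proof of their compression theorem, improving its factor $k^2$ to $k$.

## 1. Setting

We use the asynchronous peer-to-peer model of [KRU]. There are $k\ge2$ players, joined pairwise by first-in-first-out links. Player $i$ has an input $X_i$ from a finite set, a private random tape $R_i$, and access to a public tape $R^p$. The tapes are independent of each other and of the inputs. Write $X=(X_i)$ and $R=(R_i)$.

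In each local round a player sends some messages and may produce output. It then waits for one message from each member of some set of players, and reads these messages. All its choices are determined by its input, its tapes and the messages it has read, so delivery delays do not affect them. Messages are nonempty self-delimiting bit strings, and every run has finitely many.

Let $\Pi_i$ be the concatenation of the messages that player $i$ reads. The *information cost* and *public information cost* of a protocol are
$$
\mathsf{IC}=\sum_i I(X_{-i};\Pi_i\mid X_iR_iR^p),\qquad
\mathsf{PIC}=\sum_i I(X_{-i};\Pi_iR_{-i}\mid X_iR_iR^p).
$$
The tapes are independent of the inputs, and together they determine $\Pi_i$. So the chain rule gives
$$
\mathsf{PIC}=\sum_i H(\Pi_i\mid X_i\,R\,R^p). \tag{1}
$$

A protocol is *oblivious* if the sets of players that a player sends to and waits for depend only on that player and the round. A protocol *reads everything* if every message sent is eventually read. In an oblivious protocol, which messages go unread does not depend on the inputs or tapes, and deleting them changes no $\Pi_i$ and no output. We therefore assume without loss of generality that oblivious protocols read everything.

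For a link $e=\{i,j\}$, let $L_e$ consist of the two sequences of messages sent on $e$, one for each direction. Put
$$
T=(L_e)_e,\qquad T_i=(L_e)_{e\ni i}.
$$
If the protocol reads everything, player $i$ knows $T_i$ at the end. That is, $T_i$ is a function of $(X_i,R_i,R^p,\Pi_i)$.

In the *parity problem*, $x_i\in\{0,1\}^n$ and the players compute $s(x)=x_1\oplus\dots\oplus x_k$. A run is correct if every coordinate of $s(x)$ is output by some player and no player outputs a wrong value for a coordinate. As in [KRU], the player who outputs a coordinate may depend on the coordinate and on the input. *Zero error* means that on every input the run is correct with probability 1.

## 2. Previous results and what is new

### The main theorem

**Theorem 1.** *Consider a zero-error parity protocol that is oblivious or, more generally, reads everything. For uniform inputs,*
$$
\mathsf{PIC}\ge n(k-1).
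$$

Equality holds when every other player sends its input to player 1.

The oblivious case is Theorem 6.1 of [KRU], whose proof is the only earlier one I know. It has three parts:

1. It constructs a global causal order on the messages.
2. It proves $\mathsf{PIC}\ge\sum_iI(X_i;T_i)$ by comparing, message by message, what the sender and the receiver know. This needs an induction showing that the inputs stay independent given partial histories.
3. It bounds this sum by counting, for each input and each player, the coordinates that the player must reveal.

Rosén and Urrutia [RU] later proved an $\Omega(kn)$ bound on the randomized communication complexity of parity for $n=\Omega(k)$, using a different information measure.

The main contribution here is the proof in Section 3. It drops the first part, replaces the second by a double count valid for arbitrary random variables, and replaces the third by one injectivity statement. It also covers non-oblivious protocols that read everything.

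The two techniques are classical. The double count is the chain-rule proof of Shearer's inequality [CGFS, Rad], and the injectivity statement is a fooling-set argument [KN]. Both are proved in full, and no result of [KRU] is used.

### Two further results

Neither of the following is needed for Theorem 1.

Let $\rho=H(T\mid XR^p)$, which is at most the entropy of the private randomness. For oblivious parity protocols, [KRU] obtain $\mathsf{IC}+k\rho\ge n(k-1)$. They deduce $\rho\ge\frac{k-2}{k}n$ for private protocols (their Theorem 6.2).

**Theorem 2.** *Under the hypotheses of Theorem 1, for $k\ge3$,*
$$
\mathsf{IC}+(k-2)\rho\ge n(k-1).
$$
*In particular, a private protocol has $\rho\ge n$. Both bounds are tight.*

Tight randomness bounds for private summation were known for privacy against $k-2$ players [BDPV] and in a three-player setting [DPP]. A recent preprint [Sum] uses Shearer's inequality to study interactive secure summation. I have seen only excerpts of it, and I claim no priority for the conclusion $\rho\ge n$.

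Finally, consider any oblivious protocol with worst-case communication $C$ and with $\mathsf{PIC}=P$ under an arbitrary input distribution. For fixed $\delta>0$, Theorems 7.4 and 7.5 of [KRU] simulate it with additional distributional error $\delta$ and expected communication $O(k^2P\log(k^2PC/\delta))$. (Their bound is printed with $\mathsf{IC}$, which equals $P$ once the tapes are made public, as in their proof.) They ask whether the factor $k^2$ can be reduced.

**Theorem 3.** *For $0<\delta\le1/2$, such a protocol has a public-coin simulation with additional distributional error at most $\delta$ and expected communication*
$$
O\big(k\,(P+1)\log(C/\delta)\big),
$$
*with an absolute constant. If $P\le2\delta$, no communication is needed.*

For fixed $\delta$ the cost is thus $O(kP\log(2C))$. This implies their theorem and answers their question. I know of no earlier bound linear in $k$.

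## 3. Proof of Theorem 1

By (1), $\mathsf{PIC}$ is an average over the tapes. There are finitely many inputs, so almost every choice of tapes gives a protocol that is correct on all of them. We may therefore assume that the protocol is deterministic. Since $X_i$ and $\Pi_i$ determine $T_i$, we have $\mathsf{PIC}\ge\sum_iH(T_i\mid X_i)$. We show that
$$
\sum_iH(T_i\mid X_i)\ \ge\ H(T)\ \ge\ n(k-1).
$$

**Step 1: every link is seen by two players.** List the variables $L_e$ in any order, followed by $X_1,\dots,X_k$. Define the *weight* of an item to be its entropy conditioned on all earlier items. By the chain rule, the links have total weight $H(T)$ and the inputs have total weight $H(X\mid T)$.

The entropy of any sublist is at least its total weight, because the chain rule for the sublist conditions each item on fewer variables. Among the $k$ sublists $(T_i,X_i)$, every link occurs twice and every input once. Hence
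$$
\sum_iH(T_i,X_i)\ \ge\ 2H(T)+H(X\mid T)\ =\ H(T)+H(T\mid X)+H(X).
$$
The inputs are independent, so subtracting $\sum_iH(X_i)=H(X)$ gives
$$
\sum_iH(T_i\mid X_i)\ \ge\ H(T)+H(T\mid X)\ \ge\ H(T). \tag{2}
$$

**Step 2: $T$ and the parity determine the input.** Suppose that inputs $x$ and $y$ give the same value $t$ of $T$, and that $s(x)=s(y)$. Fix $i$ and run the protocol on $z=(y_i,x_{-i})$.

For as long as this run lasts, player $i$ acts as it does on $y$, and every other player acts as it does on $x$. Indeed, a player can deviate only after reading a message that departs from $t$. Such a message must come from a player who has already deviated, so nobody deviates first.

Every bit output on $z$ is therefore the corresponding bit of $s(x)=s(y)$. The run on $z$ is correct, so $s(z)=s(x)$, which means $y_i=x_i$. As $i$ was arbitrary, $x=y$. Thus
$$
nk=H(X)\le H(T)+H(s(X))=H(T)+n. \qquad\blacksquare
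$$

## 4. Proof of Theorem 2

Assume $\rho<\infty$, since otherwise there is nothing to prove. Both $\mathsf{IC}$ and $\rho$ are averages over the public tape. We may therefore fix a public tape for which the protocol has zero error and $H(T\mid X)$ is finite. The private tapes stay random.

Inequality (2) still holds, because Step 1 used only the independence of the inputs.

Step 2 also carries over. Suppose that $s(x)=s(y)$ and that $t$ has positive probability under both $x$ and $y$. Draw independent tuples $r,r'$ of private tapes. Consider the run on $(x,r)$, the run on $(y,r')$, and the run in which player $i$ holds $(y_i,r'_i)$ and each $j\ne i$ holds $(x_j,r_j)$. All three are correct with probability 1, and with positive probability the first two both produce $t$. For such $r,r'$, the argument of Step 2 gives $x_i=y_i$. So $H(X\mid T)\le n$, that is, $I(X;T)\ge n(k-1)$.

Since $T_i$ is a function of $(X_i,R_i,\Pi_i)$ and $R_i$ is independent of $X$,
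$$
H(T_i\mid X_i)=I(X_{-i};T_i\mid X_i)+H(T_i\mid X)\le I(X_{-i};\Pi_i\mid X_iR_i)+\rho .
$$
Summing over $i$ and applying (2) proves the inequality:
$$
\mathsf{IC}+k\rho\ \ge\ H(T)+\rho\ =\ I(X;T)+2\rho\ \ge\ n(k-1)+2\rho .
$$

In a *private* protocol, as in [KRU], each coordinate is assigned to one fixed player. If $f_i(X)$ denotes the parity bits assigned to player $i$, privacy says that $I(X_{-i};\Pi_i\mid X_iR_iR^pf_i(X))=0$. By the chain rule, $\mathsf{IC}\le\sum_iH(f_i(X))=n$, and so $\rho\ge n$.

For tightness, take an integer $0\le m\le n$. On $m$ coordinates use the standard private protocol: player 1 masks its bits with $m$ random bits, and the running XOR travels once around a ring of all the players. On the other coordinates, everyone sends its bits to player 1. Then $\rho=m$ and $\mathsf{IC}=m+(n-m)(k-1)$, which gives equality. For $m=n$ the protocol is private. $\blacksquare$

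## 5. Proof of Theorem 3

As in [BBCR, BBKLSV, Pan, KRU], the players guess the transcript and repeatedly correct the first mistake. In [KRU], every pair of players searches separately for a disagreement. But each bit is held by exactly two players, so the XOR of all $k$ guessed transcripts marks exactly the disagreements, and one search suffices.

**Bits.** Make all tapes public. The definitions below are made for each fixed value of these tapes.

Number the messages in the order in which they are sent in one fixed execution. By obliviousness, this is a possible order on every input. There are at most $C$ messages. Pad each with zeros to length $C$, which is reversible because messages are self-delimiting.

A run is now a string $b_1\dots b_N$ with $N\le C^2$. Each position has a fixed sender and receiver. Its bit is a function of the sender's input and the earlier bits that the sender receives. Extend these functions arbitrarily to arguments that cannot occur.

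**Surprises.** The receiver's *guess* for $b_a$ is the more likely value of $b_a$, given the receiver's input and the earlier bits it receives. In case of a tie, or a condition of probability zero, the guess is 0. Call $a$ a *surprise* if this guess is wrong in the true run, and let $\sigma$ be the number of surprises.

The binary entropy function satisfies $h(p)\ge2\min(p,1-p)$. Averaging over inputs and tapes, the chain rule and (1) therefore give
$$
\mathbb E\,\sigma\le\tfrac12\sum_jH(\Pi_j\mid X_jRR^p)=P/2 .
$$

**The simulation.** The players keep a common set $S$ of positions, initially empty. In each stage, every player $j$ runs its part of the protocol alone. For each incoming bit it uses its guess, computed from its simulation so far, and flips it if the position is in $S$.

Let $v_j\in\mathbb F_2^N$ hold the bits that $j$ sends and receives in this simulation, with zeros elsewhere. Put $v=v_1\oplus\dots\oplus v_k$. If $v=0$, the players stop and output according to their simulations. Otherwise they add the position of the first 1 of $v$ to $S$.

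Suppose that $S$ consists of the first $|S|$ surprises. By induction on the position, both ends hold the true bit at every position before the next surprise. The sender does because its earlier bits are true. The receiver does because it makes the same guess as in the true run and flips it exactly when it is wrong.

At the next surprise the sender is right and the receiver is wrong, so this is the first 1 of $v$. If no surprise remains, then $v=0$ and all simulations are correct. The procedure thus ends correctly after $\sigma+1$ stages. If $P\le2\delta$, then $\Pr[\sigma\ge1]\le\delta$, and the players can use $S=\emptyset$ without communicating.

**Finding the first 1.** We use a one-sided version of the noisy binary search of [FRPU]. Let $2^d$ be the least power of two above $N$, and pad the vectors with zeros to this length. Let $a^*$ be the position of the first 1 of $v$, or $2^d$ if $v=0$.

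To *test* a number $a<2^d$, draw two fresh public uniform vectors $w$ supported on the first $a$ positions. For each $w$, every player $j$ sends $\langle w,v_j\rangle$ to player 1, who returns their XOR $\langle w,v\rangle$ to everyone. The test says yes if either result is 1. It costs $O(k)$ bits. It always says no if $a^*>a$, and it says yes with probability $3/4$ if $a^*\le a$.

Now walk on the binary tree of dyadic intervals $(\ell,u]\subseteq(0,2^d]$, starting at the root. In each step, test $\ell$.

- On yes, move to the parent.
- On no at a leaf, stay.
- On no at any other node, test the midpoint. Move to the left child on yes and to the right child on no.

A yes is never wrong. So $a^*\le u$ always holds, and the walk never leaves the leaf $\{a^*\}$ once it gets there. From any other node it moves toward this leaf with probability at least $3/4$, whatever the past.

If the walk has not arrived after $m\ge4d$ steps, then fewer than $5m/8$ steps went toward the leaf. By Hoeffding's inequality this has probability at most $e^{-m/32}$. So the players find $a^*$ with error at most $\eta$ using $O(k\log(2N/\eta))$ bits. They treat any result above $N$ as "$v=0$".

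**Error and cost.** Allow at most $M=\lceil(P+1)/\delta\rceil$ stages, and take $\eta=\delta/(2M)$. The probability that some search fails is at most $\delta/2$. By Markov's inequality, $\Pr[\sigma\ge M]\le\delta/2$. Outside these two events the simulation is correct.

The expected number of stages is at most $P/2+1+M\delta/2\le P+2$. Since $P\le N\le C^2$, each stage costs $O(k\log(C/\delta))$ bits. $\blacksquare$
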